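# Aharonov–Bohm eigenvalues with a moving pole: an exact formula, the leading term for every circulation, and complete splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the eigenvalue problem for an Aharonov–Bohm operator with a moving pole to an exact finite-dimensional equation, valid for every non-integer circulation and every multiplicity. For a simple eigenvalue we determine the exact vanishing order and the leading polynomial of its variation; this polynomial need not be harmonic. Every multiple eigenvalue splits completely in all but finitely many directions, which proves a conjecture of Abatangelo and Felli in a stronger form. For half-integer circulation we compute the leading term of every branch. We also evaluate the asymptotic coefficient for several colliding poles.

## 1. Previous results and what is new

Let $\Omega\subset\mathbb C$ be bounded, open and connected, with $0\in\Omega$, and let $\varrho\in\mathbb R\setminus\mathbb Z$. For $a\in\Omega$, let $H_a$ be the Friedrichs extension of
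$$(i\nabla+\varrho\nabla\arg(z-a))^2$$
from $C_c^\infty(\Omega\setminus\{a\})$. Its eigenvalues are $\lambda_1(a)\le\lambda_2(a)\le\cdots$. They are continuous in $a$, and analytic where simple [10]. To my knowledge, the best results on their behaviour as $a\to0$ are the following.

* **Simple eigenvalue, half-integer circulation.** If the eigenfunction vanishes to order $k/2$ at $0$, Abatangelo and Felli [1, 2] proved
$$\lambda_n(0)-\lambda_n(a)=C_0|a|^k\cos k(\arg a-\vartheta_0)+o(|a|^k).$$
The constant $C_0>0$ was evaluated in [4].
* **Simple eigenvalue, other circulations.** If the eigenfunction vanishes to order $\nu$, Abatangelo, Felli, Noris and Nys [5] proved the bound $O(|a|^{1+\lfloor2\nu\rfloor})$. They do not determine the true order or the leading term.
* **Double eigenvalue, half-integer circulation.** Following [6, 7], Abatangelo and Felli [3] proved splitting for an interval of directions, with more information in symmetric domains. They conjecture that splitting occurs in almost every direction. They also state as an open problem whether it is uniform in the direction.
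* **Colliding poles.** For a simple eigenvalue and non-integer total circulation, Felli, Noris, Ognibene and Siclari [8] and Felli, Noris and Siclari [9] express the coefficient of $\varepsilon^{2\nu}$ through a minimisation problem in a cracked plane. Here $\varepsilon$ is the size of the cluster. They find its sign for special configurations.

This paper proves the following.

1. An exact equation for the perturbed eigenvalues, for all circulations and multiplicities (Theorem 1).
2. The exact order and leading polynomial for a simple eigenvalue, for all circulations and with no nondegeneracy assumption (Theorem 2).
3. The conjecture of [3], with local uniformity in the direction, for all circulations and multiplicities. Moreover, the whole spectrum is simple for almost every pole (Theorem 3).
4. The order and coefficient of every branch of a multiple eigenvalue, for half-integer circulation and all but finitely many directions (Theorem 4).
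5. A formula for the coefficient for $N$ colliding poles in terms of $N-1$ linear equations. The coefficient is nonnegative when the total circulation is not a half-integer (Theorem 5).

Poles approaching $\partial\Omega$ and clusters of integer total circulation are not treated.

The method draws on Krein's resolvent formula and on the Bessel recurrences behind Graf's addition theorem. Filtering an eigenspace by vanishing order appears in [3]. A first-variation formula for the half-integer problem on the sphere is in [13]. The spaces in Theorem 5 are Aharonov–Casher zero modes [12].

## 2. Notation and statements

### Twisted functions and their coefficients

Define $\alpha\in(0,1)$ by $\alpha\equiv-\varrho\pmod 1$, and put
$$\beta=1-\alpha,\qquad\sigma=4\sin\pi\alpha .$$
Multiplication by $e^{-i\varrho\arg(z-a)}$ turns $H_a$ into $-\Delta$ acting on *twisted* functions. These are multivalued functions that gain the factor $e^{2\pi i\alpha}$ along a positive loop around $a$. Outside a disc containing $0$ and $a$, being twisted about $0$ or about $a$ is the same thing.

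By the Hardy inequality of [11], a twisted function belongs to the form domain near the pole exactly when its gradient is square integrable there. We then say that it has *finite energy*. A *solution* means a twisted solution of $(\Delta+\lambda)u=0$.

For $z=re^{i\theta}$ and $\mu\notin\mathbb Z$ set
$$E_\mu^\pm=\frac{r^\mu e^{\pm i\mu\theta}}{\Gamma(\mu+1)}\,\Theta_\mu(\lambda r^2),\qquad
\Theta_\mu(x)=\sum_{j\ge0}\frac{(-x/4)^j}{j!\,(\mu+1)\cdots(\mu+j)} .$$
Thus $E_\mu^\pm=(2/\sqrt\lambda)^\mu J_\mu(\sqrt\lambda\, r)e^{\pm i\mu\theta}$. For $\mu\in\pm\alpha+\mathbb Z$ and $j\geq1$ we have $|(\mu+1)\cdots(\mu+j)|\ge|\mu+1|\min(\alpha,\beta)^{j-1}$. Hence, for such $\mu$,
$$\Theta_\mu\to1\quad\text{locally uniformly in $\mathbb C$ as }|\mu|\to\infty. \tag{1}$$

We use indices $\iota=(\pm,p)$ with $p\in\mathbb N_0$, and write $|\iota|=p$. Put $\nu_{+,p}=\alpha+p$ and $\nu_{-,p}=\beta+p$. The regular and singular modes are
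$$\phi_{\iota}=p!\,E^\pm_{\nu_\iota},\qquad \psi_{\iota}=\frac{(-1)^p}{\sigma\,p!}\,E^\mp_{-\nu_\iota}.$$
Both have angular factor $e^{\pm i\nu_\iota\theta}$. By the reflection formula for $\Gamma$, their radial factors are
$$\Phi_\iota=\gamma_\iota r^{\nu_\iota}\Theta_{\nu_\iota}(\lambda r^2),\qquad
\Psi_\iota=\frac{r^{-\nu_\iota}\Theta_{-\nu_\iota}(\lambda r^2)}{4\pi\nu_\iota\gamma_\iota},\qquad \gamma_\iota=\frac{p!}{\Gamma(1+\nu_\iota)} . \tag{2}$$
The numbers $\gamma_\iota^{\pm1}$ grow at most polynomially in $p$, and
$$2\pi r(\Phi_\iota'\Psi_\iota-\Phi_\iota\Psi_\iota')=1. \tag{3}$$

By separation of variables, a solution in an annulus $r_1<|z|<r_2$ has a unique expansion
$$u=\sum_\iota(c_\iota\phi_\iota+d_\iota\psi_\iota).$$
We call $(c,d)$ its *coefficients*. They are Wronskians of the Fourier coefficients of $u$ with $\Psi_\iota$ and $\Phi_\iota$. So (1)–(3) give $c_\iota=O(r^{-|\iota|})$ and $d_\iota=O(r^{|\iota|})$ for every $r\in(r_1,r_2)$, and the series converges in $C^\infty_{\rm loc}$. The solution extends to the punctured disc with finite energy if and only if $d=0$.

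Write $\langle c,d\rangle=\sum c_\iota\bar d_\iota$. For real $\lambda$ and two solutions $u,\tilde u$, (3) gives
$$[u,\tilde u]:=\oint_{|z|=r}\big(\partial_ru\,\overline{\tilde u}-u\,\partial_r\overline{\tilde u}\big)\,ds=\langle c,\tilde d\rangle-\langle d,\tilde c\rangle . \tag{4}$$

### The operators $C$, $K$ and $T_a$

Let $D_r=\{|z|<r\}$ and fix $R$ with $\overline{D_{4R}}\subset\Omega$. Let $X$ and $X'$ be the mutually dual sequence spaces with squared norms $\sum|c_\iota|^2R^{2|\iota|}$ and $\sum|d_\iota|^2R^{-2|\iota|}$.

Fix an eigenvalue $\Lambda$ of $H_0$, with eigenspace $\mathcal E$ of dimension $m$. Let $\Lambda_1(a)\le\dots\le\Lambda_m(a)$ be the eigenvalues of $H_a$ that tend to $\Lambda$. Let $C:\mathcal E\to X$ send an eigenfunction to its regular coefficients $c$.

For real $\lambda\notin\operatorname{spec}H_0$ and finitely supported $d$, there is a unique solution in $\Omega\setminus\{0\}$ that satisfies the Dirichlet condition and has singular coefficients $d$. Denote its regular coefficients by $G(\lambda)d$. Lemma 6 shows that
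$$G(\lambda)=\frac{CC^*}{\Lambda-\lambda}+K(\lambda), \tag{5}$$
with $K(\lambda):X'\to X$ holomorphic near $\Lambda$. The operators $C$ and $K$ depend only on the unperturbed problem.

The position of the pole enters through a weighted Hilbert matrix:
$$(T_ac)_{-,q}=\sigma\sum_{p\ge0}\frac{a^{p+q+1}}{p+q+1}\,c_{+,p},\qquad
(T_ac)_{+,q}=\sigma\sum_{p\ge0}\frac{\bar a^{\,p+q+1}}{p+q+1}\,c_{-,p}. \tag{6}$$
For $|a|<R$, the operator $T_a:X\to X'$ is Hermitian and is a norm-convergent power series in $a,\bar a$. Also $\|T_a\|=O(|a|)$.

### Results

**Theorem 1 (exact equation).** For small $a$ and real $\lambda$ in a fixed small interval about $\Lambda$, the operator
$$M(a,\lambda)=C^*T_a\big(I+K(\lambda)T_a\big)^{-1}C$$
on $\mathcal E$ is Hermitian, and
$$\dim\ker(H_a-\lambda)=\dim\ker\big(\lambda-\Lambda-M(a,\lambda)\big). \tag{7}$$
If $\mu_1\le\dots\le\mu_m$ are its eigenvalues, then $\Lambda_j(a)$ is the unique solution of $\lambda=\Lambda+\mu_j(a,\lambda)$ in this interval.

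For $m=1$, Lagrange inversion therefore gives the whole Taylor series:
$$\Lambda_1(a)=\Lambda+\sum_{n\ge1}\frac1{n!}\,\partial_\lambda^{n-1}\big(M(a,\lambda)^n\big)\Big|_{\lambda=\Lambda}.$$

To a nonzero $u\in\mathcal E$, with $c=Cu$, associate the holomorphic germs
$$f(s)=\sum_j f_js^j=\sum_j c_{+,j}s^j,\qquad g(s)=\sum_j g_js^j=\sum_j\overline{c_{-,j}}\,s^j.$$
Let $p,q\in\mathbb N_0\cup\{\infty\}$ be their orders at $0$. By unique continuation they are not both infinite. Complex conjugation of twisted functions preserves the spectrum and exchanges $\alpha\leftrightarrow\beta$ and $f\leftrightarrow g$. So we may assume $p\le q$.

Let $\kappa_{jl}$ be the entry of $K(\Lambda)$ in row $(-,j)$ and column $(-,l)$. Put
$$\ell=\min\{j+l:\kappa_{jl}\ne0\},\qquad k=\min\{p+q+1,\ 2p+2+\ell\}.$$
Lemma 7 shows that $\ell<\infty$. Define
$$P_1(a)=\frac{2\sigma\operatorname{Re}(f_pg_q\,a^{p+q+1})}{p+q+1},\qquad
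P_2(a)=-\sigma^2|f_p|^2|a|^{2p+2}\sum_{j+l=\ell}\frac{\kappa_{jl}\,\bar a^ja^l}{(p+j+1)(p+l+1)},$$
with $P_1=0$ if $q=\infty$.

**Theorem 2 (simple eigenvalues, any circulation).** Let $m=1$ and $\|u\|_{L^2}=1$. Then
$$\Lambda_1(a)-\Lambda=P_1(a)+P_2(a)+O(|a|^{k+1}).$$
The part of degree $k$ of $P_1+P_2$ is not zero, so the vanishing order is exactly $k$. This leading polynomial is harmonic if and only if $q\le p+\ell$.

*Half-integer circulation.* Here $u$ can be taken real, so $g=f$ and $k=2p+1$. If $u\sim b\,r^{k/2}\sin\frac k2(\theta-\vartheta_0)$, we recover the result of [2, 4]:
$$\Lambda-\Lambda_1(a)=\frac{2b^2\,\Gamma(p+\frac32)^2}{k\,p!^2}\,|a|^k\cos k(\arg a-\vartheta_0)+O(|a|^{k+1}).$$

*A non-harmonic example.* Let $\Omega=D_1$ and $\alpha<\frac12$. The first eigenvalue $\Lambda=x^2$ is simple, where $x$ is the first positive zero of $J_\alpha$. Here $p=0$ and $q=\infty$. Since $J_\alpha'(x)=J_{-\beta}(x)$,
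$$|f_0|^2=\frac{(x/2)^{2\alpha}}{\pi J_{-\beta}(x)^2},\qquad 
\kappa_{00}=-\frac{\Psi_{-,0}(1)}{\Phi_{-,0}(1)}=-\frac{(x/2)^{2\beta}J_{-\beta}(x)}{\sigma J_\beta(x)}\neq0.$$
Therefore
$$\lambda_1(a)-\lambda_1(0)=\frac{x^2\sin\pi\alpha}{\pi J_\beta(x)J_{-\beta}(x)}\,|a|^2+O(|a|^3).$$
The bound of [5] is $O(|a|)$ in this case.

**Theorem 3 (complete splitting, any circulation).** Let $m\ge2$. There is a finite set $\mathcal Z$ of directions with the following property. For every compact set $\mathcal J$ of directions disjoint from $\mathcal Z$, there is $t_0>0$ such that
$$\Lambda_1(te^{i\vartheta})<\dots<\Lambda_m(te^{i\vartheta})\qquad(\vartheta\in\mathcal J,\ 0<t<t_0).$$
Moreover, all eigenvalues of $H_a$ are simple for every $a\in\Omega$ outside a meagre set of measure zero.

For the next result let $\alpha=\frac12$, so that $\mathcal E$ is spanned by real functions. Let $\mathcal E_p$ be the real space of real eigenfunctions vanishing to order at least $p+\frac12$ at $0$. Put $V_p=\mathcal E_p\ominus\mathcal E_{p+1}$. The real-linear map $\xi_p=c_{+,p}:V_p\to\mathbb C$ is injective, so $\dim V_p\le2$. On $\bigoplus_pV_p$ define the symmetric form
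$$\mathcal N_\vartheta(u,v)=\frac{8\operatorname{Re}\big(e^{i(p+q+1)\vartheta}\xi_p(u)\xi_q(v)\big)}{p+q+1}\qquad(u\in V_p,\ v\in V_q).$$
Represent it in orthonormal bases of the $V_p$. For $V_p\neq0$, consider its restriction to $\bigoplus_{q\le p}V_q$. Let $\delta_p(\vartheta)$ be the determinant of this restriction, and $S_p(\vartheta)$ its Schur complement on $V_p$.

**Theorem 4 (all branches, half-integer circulation).** Each $\delta_p$ is a nonzero trigonometric polynomial of degree exactly
$$n_p=\sum_{q\le p,\ \dim V_q=1}(2q+1).$$
Let $\vartheta$ avoid the finitely many zeros of the $\delta_p$. Then all $S_p(\vartheta)$ are defined and invertible. As $t\to0^+$, the $m$ numbers $\Lambda_j(te^{i\vartheta})-\Lambda$ are, with multiplicity,
$$t^{2p+1}\big(s+O(t)\big),\qquad V_p\ne0,\quad s\in\operatorname{spec}S_p(\vartheta).$$
The errors are locally uniform in $\vartheta$.

For example, take a double eigenvalue with vanishing orders $p+\frac12<q+\frac12$. Its branches are asymptotic to $\mathcal N_{11}t^{2p+1}$ and $(\mathcal N_{22}-\mathcal N_{12}^2/\mathcal N_{11})\,t^{2q+1}$. The main theorem of [3] gives only $o(t^{2p+1})$ for the second.

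Theorem 5, on colliding poles, is stated and proved in Section 8.

## 3. The operator $K$

Choose smooth radial cut-offs $\chi\in C_c^\infty(D_{4R})$ and $\tilde\chi\in C_c^\infty(D_{3R})$, equal to $1$ on $D_{3R}$ and $D_{2R}$ respectively. For $d\in X'$, the series $\psi[d]=\sum d_\iota\psi_\iota$ converges in $|z|>R$, by (1) and (2). There we set
$$F_\lambda d=(\Delta+\lambda)(\chi\psi[d]),\qquad\tilde F_\lambda d=(\Delta+\lambda)(\tilde\chi\psi[d]),$$
and we extend these functions by zero. They are supported in $3R\le|z|\le4R$ and $2R\le|z|\le3R$ respectively. The maps $F_\lambda,\tilde F_\lambda:X'\to L^2$ are bounded and entire in $\lambda$. So is $L_\lambda=(\tilde F_{\bar\lambda})^*:L^2\to X$.

Let $\Pi$ be the orthogonal projection onto $\mathcal E$.

**Lemma 6.** We have $G(\lambda)=L_\lambda(H_0-\lambda)^{-1}F_\lambda$ and $\Pi F_\Lambda=C^*$. The operator $K(\lambda)$ in (5) extends holomorphically to a neighbourhood of $\Lambda$ and is Hermitian for real $\lambda$.

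*Proof.* Let $\lambda$ be real, and let $v\in L^2$ be a finite-energy solution in $D_{3R}\setminus\{0\}$, with coefficients $(c,0)$. Green's formula and (4) give
$$\langle v,\tilde F_\lambda d\rangle=[v,\psi[d]]=\langle c,d\rangle .$$
Thus $L_\lambda v=c$. For $v\in\mathcal E$ the same computation works with $\chi$, and gives $\Pi F_\Lambda=C^*$.

For finitely supported $d$, the function
$$w=\chi\psi[d]+(H_0-\lambda)^{-1}F_\lambda d \tag{8}$$
is a Dirichlet solution with singular coefficients $d$. It is unique because $\lambda\notin\operatorname{spec}H_0$. This proves the formula for $G$.

The operator $(H_0-\lambda)^{-1}-\Pi/(\Lambda-\lambda)$ is holomorphic near $\Lambda$, and $L_\Lambda\Pi F_\Lambda=CC^*$. Hence $K$ is holomorphic near $\Lambda$. Finally, Green's formula in $\Omega\setminus D_r$ gives $[w,\tilde w]=0$ for two Dirichlet solutions. By (4), $G$ is Hermitian, and so is $K$. ∎

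The next lemma is the global input that rules out constant eigenvalue branches.

**Lemma 7.** The numbers $\kappa_{jl}$ are not all zero.

*Proof.* Take $\lambda=\Lambda$ and a disc $D_{R'}\supset\overline\Omega$. By (1), there is $p_0$ such that $\tau_\iota=\Psi_\iota(R')/\Phi_\iota(R')$ is defined and positive for $|\iota|\ge p_0$.

Let $\mathcal D$ consist of the finitely supported sequences $d$ that are supported on $\{(-,j):j\ge p_0\}$ and satisfy $C^*d=0$. This space is infinite-dimensional.

For $d\in\mathcal D$ we have $\Pi F_\lambda d=O(|\lambda-\Lambda|)$. So the last term of (8) converges in the domain of $H_0$ as $\lambda\to\Lambda$. In the limit we obtain a Dirichlet solution $w$ at $\lambda=\Lambda$, linear in $d$, with coefficients $(K(\Lambda)d,d)$. Extend $w$ by zero to $D_{R'}$.

The function $y=\sum d_\iota(\psi_\iota-\tau_\iota\phi_\iota)$ is a Dirichlet solution in $D_{R'}\setminus\{0\}$ with the same singular part. Hence $v=w-y$ lies in the form domain of the Aharonov–Bohm operator of $D_{R'}$.

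Let $Q_r$ be the sesquilinear form associated with $\int_{D_{R'}\setminus D_r}(|\nabla\cdot|^2-\Lambda|\cdot|^2)$. Integration by parts gives the following, with integrals over $|z|=r$:
$$Q_r(w,w)=-\oint\partial_rw\,\bar w,\qquad Q_r(y,y)=-\oint\partial_ry\,\bar y,\qquad Q_r(y,w)=-\oint\partial_ry\,\bar w .$$
Since $Q_r(w,y)=\overline{Q_r(y,w)}$, it follows that $Q_r(v,v)=-\oint\partial_rv\,\bar v-[w,y]$. The first term tends to zero as $r\to0$, because $v$ has no singular part. By (4),
$$\int_{D_{R'}}\big(|\nabla v|^2-\Lambda|v|^2\big)=-\langle K(\Lambda)d,d\rangle-\sum\tau_\iota|d_\iota|^2 .$$
If all $\kappa_{jl}$ vanished, this would be negative for every nonzero $d\in\mathcal D$. The operator of $D_{R'}$ would then have infinitely many eigenvalues below $\Lambda$. This is impossible, since its resolvent is compact. ∎

## 4. Proof of Theorem 1

The key fact is that moving the pole imposes a relation between $c$ and $d$ that does not depend on $\lambda$.

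**Lemma 8.** Let $|a|<R/2$, and let $u$ be a solution in $R<|z|<3R$ with coefficients $(c,d)$. Then $u$ extends to a finite-energy solution in $D_{3R}\setminus\{a\}$, twisted about $a$, if and only if $d=-T_ac$.

*Proof.* Rewrite the expansion as $u=\sum_{n\in\mathbb Z}(A_nE^+_{\alpha+n}+B_nE^-_{\beta+n})$. For $p,q\ge0$,
$$A_p=p!\,c_{+,p},\qquad A_{-1-q}=\frac{(-1)^q}{\sigma q!}\,d_{-,q}. \tag{9}$$
The same formulas hold for $B$, with the labels $+$ and $-$ exchanged. The power series give
$$\partial E_\mu^+=E_{\mu-1}^+,\qquad\bar\partial E_\mu^+=-\tfrac\lambda4E_{\mu+1}^+,$$
and the same for $E^-$, with $\partial$ and $\bar\partial$ exchanged.

For $t\in[0,1]$, let $A_n(t),B_n(t)$ be the coefficients of $u(\cdot+ta)$, computed on $|z|=2R$. The required extension exists if and only if $A_n(1)=B_n(1)=0$ for all $n<0$. The recurrences give
$$\dot A_n=aA_{n+1}-\tfrac{\lambda\bar a}4A_{n-1}.$$
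Uniformly in $t$, we have $A_n(t)=O(n!R^{-n})$ for $n\ge0$ and $A_n(t)=O(1)$ for $n<0$.

For $n<0$ put
$$Z_n(t)=\sum_{j\ge0}\frac{((1-t)a)^j}{j!}A_{n+j}(t).$$
The bounds justify termwise differentiation. Since $(j-|n|)!/j!\le1/|n|!$ for $j\ge|n|$, they also show that $Z_n(t)$ is bounded uniformly in $n<0$ and $t$. On differentiating, the terms containing $aA_{n+j+1}$ cancel, leaving
$$\dot Z_n=-\tfrac{\lambda\bar a}4Z_{n-1}\qquad(n<0).$$
Apply Gronwall's inequality to $\sup_{n<0}|Z_n(t)|$, forwards and backwards in $t$. It shows that all $Z_n(1)=A_n(1)$ vanish if and only if all $Z_n(0)$ vanish.

Now $Z_n(0)=Y_n(a)$, where $Y_n(s)=\sum_{j\ge0}A_{n+j}s^j/j!$. These functions satisfy
$$Y_n'=Y_{n+1},\qquad Y_n(0)=A_n,\qquad Y_0(s)=\sum_pc_{+,p}s^p.$$
So $Y_{-1},Y_{-2},\dots$ are successive primitives of $Y_0$. They all vanish at $a$ if and only if
$$Y_{-1-q}(s)=\int_a^s\frac{(s-x)^q}{q!}\,Y_0(x)\,dx\qquad\text{for all }q\ge0.$$
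A sequence of successive primitives is determined by its values at $0$. So this holds if and only if it holds at $s=0$. By (9), that means
$$d_{-,q}=-\sigma\int_0^ax^q\,Y_0(x)\,dx=-(T_ac)_{-,q}\qquad\text{for all }q\geq0.$$
The argument for $B$ is identical, with $a$ and $\bar a$ exchanged. ∎

*Proof of Theorem 1.* Choose a small open interval $\mathcal I\ni\Lambda$ whose closure contains no other eigenvalue of $H_0$. The diffeomorphism $z\mapsto z+a\chi(z)$ identifies the form domains of $H_0$ and $H_a$. It changes Rayleigh quotients by a factor $1+O(|a|)$. So for small $a$ the operator $H_a$ has exactly $m$ eigenvalues in $\mathcal I$.

Let $\lambda\in\mathcal I\setminus\{\Lambda\}$ and $u\in\ker(H_a-\lambda)$. Let $(c,d)$ be the coefficients of $u$ in $R<|z|<3R$. Then $c\in X$, and $d=-T_ac\in X'$ by Lemma 8.

Extend $v=u-\chi\psi[d]$ from $|z|>R$ to the punctured disc by $\sum c_\iota\phi_\iota$. Then $v$ lies in the domain of $H_0$, and
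$$(H_0-\lambda)v=F_\lambda d,\qquad c=L_\lambda v. \tag{10}$$
Hence $c=G(\lambda)d$, that is, $(I+G(\lambda)T_a)c=0$.

Conversely, given such a $c\in X$, put $d=-T_ac$. Formula (8) defines a Dirichlet solution in $\Omega\setminus\overline{D_R}$ with coefficients $(c,d)$. By Lemma 8 it extends to an element of $\ker(H_a-\lambda)$. The two constructions are inverse to each other, by unique continuation.

By (5),
$$I+GT_a=I+KT_a-\frac{CC^*T_a}{\lambda-\Lambda}.$$
So the maps $c\mapsto C^*T_ac/(\lambda-\Lambda)$ and $x\mapsto(I+KT_a)^{-1}Cx$ are inverse bijections between $\ker(I+GT_a)$ and $\ker(\lambda-\Lambda-M)$. This proves (7) for $\lambda\ne\Lambda$.

The Neumann series shows that $M$ is Hermitian and that, uniformly on $\mathcal I$,
$$M=C^*T_aC+O(|a|^2),\qquad\partial_\lambda M=O(|a|^2). \tag{11}$$
Thus each equation $\lambda=\Lambda+\mu_j(a,\lambda)$ has exactly one solution in $\mathcal I$, and these solutions are nondecreasing in $j$. Both sides of (7) therefore sum to $m$ over $\lambda\in\mathcal I$. So (7) also holds at $\lambda=\Lambda$, and the $j$-th solution is $\Lambda_j(a)$. ∎

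## 5. Proof of Theorem 2

**Proposition 9.** For any $m$ and any nonzero $u\in\mathcal E$, in the notation of Theorem 2,
$$\langle M(a,\Lambda)u,u\rangle=P_1(a)+P_2(a)+O(|a|^{k+1}),$$
and the part of degree $k$ is not zero. In particular, $M(\cdot,\Lambda)$ does not vanish identically near $0$.

*Proof.* Write $K=K(\Lambda)$, $T=T_a$ and $c=Cu$. The series
$$\langle Mu,u\rangle=\sum_{n\ge0}(-1)^n\langle T(KT)^nc,c\rangle$$
is a convergent power series in $a,\bar a$. The term $n=0$ is
$$2\sigma\operatorname{Re}\int_0^af(s)g(s)\,ds=P_1(a)+O(|a|^{k+1}).$$
For $n\ge1$, the $n$-th term is a sum of monomials
$$(-1)^n\,\bar c_{\iota_{2n+1}}T_{\iota_{2n+1}\iota_{2n}}K_{\iota_{2n}\iota_{2n-1}}\cdots K_{\iota_2\iota_1}T_{\iota_1\iota_0}\,c_{\iota_0}.$$
Such a monomial has degree $n+1+\sum_j|\iota_j|$. Consider a nonzero one.

If $\iota_0$ or $\iota_{2n+1}$ has sign $-$, the degree is at least $p+q+2>k$.

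Otherwise both have sign $+$. Since $T$ connects only opposite signs, $\iota_{2n}$ has sign $-$. Let $j\ge1$ be least such that $\iota_{2j}$ has sign $-$. Then $\iota_{2j-2}$ has sign $+$, so $\iota_{2j-1}$ has sign $-$. By the definition of $\ell$, we get $|\iota_{2j}|+|\iota_{2j-1}|\ge\ell$. The degree is therefore at least $n+1+2p+\ell$.

This degree exceeds $2p+2+\ell$ unless $n=1$, $|\iota_0|=|\iota_3|=p$ and $|\iota_1|+|\iota_2|=\ell$. Those monomials sum to $P_2$. This proves the expansion.

By Lemma 7, $P_2\ne0$, and all its monomials are divisible by $a\bar a$. If $q<\infty$, then $P_1$ is a nonzero combination of $a^{p+q+1}$ and $\bar a^{\,p+q+1}$. So $P_1$ and $P_2$ cannot cancel. ∎

For $m=1$, Theorem 1 and (11) give
$$\Lambda_1(a)-\Lambda=M(a,\Lambda_1(a))=M(a,\Lambda)+O\big(|a|^2|\Lambda_1(a)-\Lambda|\big).$$
Hence $\Lambda_1(a)-\Lambda=M(a,\Lambda)(1+O(|a|^2))$, and Proposition 9 gives the expansion in Theorem 2.

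A polynomial is harmonic exactly when none of its monomials is divisible by $a\bar a$. So the leading part is harmonic exactly when $p+q+1<2p+2+\ell$. ∎

## 6. Proof of Theorem 3

**Step 1. Each closed set $\{a\in\Omega:\lambda_n(a)=\lambda_{n+1}(a)\}$ has empty interior.**

Suppose not. The multiplicity of $\lambda_n(a)$ is upper semicontinuous and integer valued. So it equals a constant $m\ge2$ on some open disc $U$.

Take any point of $U$ as the origin, and put $\Lambda=\lambda_n(0)$. Near $0$ all the $\Lambda_j(a)$ equal $\lambda_n(a)$. By (7), (11) and (6),
$$(\lambda_n(a)-\Lambda)I=M(a,\lambda_n(a))=\sigma(aW+\bar aW^*)+O(|a|^2),$$
where $\langle Wu,v\rangle=c_{+,0}(u)\overline{c_{-,0}(v)}$.

Divide by $|a|$ and let $a\to0$ along the real and imaginary axes. We find that $W+W^*$ and $W-W^*$ are scalar, so $W$ is scalar. Since $W$ has rank at most one and $m\ge2$, we get $W=0$. Thus $\lambda_n(a)-\Lambda=O(|a|^2)$.

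The origin was an arbitrary point of $U$. So $\lambda_n$ has zero differential throughout $U$, and is constant there. Then $M(a,\Lambda)=0$ near $0$, contradicting Proposition 9.

**Step 2. The discriminant.**

Return to the given eigenvalue $\Lambda$. The function $\det(\lambda-\Lambda-M(a,\lambda))$ is analytic in $(\operatorname{Re}a,\operatorname{Im}a,\lambda)$, and equals $(\lambda-\Lambda)^m$ at $a=0$. By Weierstrass preparation, it is a nonvanishing factor times a monic polynomial of degree $m$ in $\lambda$, with coefficients analytic in $(\operatorname{Re}a,\operatorname{Im}a)$.

By (7), each $\Lambda_j(a)$ is a root of order at least its multiplicity as an eigenvalue. So the polynomial is $\prod_j(\lambda-\Lambda_j(a))$. Its discriminant
$$\operatorname{Disc}(a)=\prod_{j<l}(\Lambda_l(a)-\Lambda_j(a))^2$$
is therefore real analytic near $0$. By Step 1 it is not identically zero.

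Let $Q$ be its first nonzero homogeneous Taylor term. Uniformly in $\vartheta$,
$$\operatorname{Disc}(te^{i\vartheta})=t^{\deg Q}\big(Q(e^{i\vartheta})+O(t)\big).$$
The first assertion follows with the finite set $\mathcal Z=\{\vartheta:Q(e^{i\vartheta})=0\}$.

The same argument applies at every point of $\{\lambda_n=\lambda_{n+1}\}$. So this set is locally contained in the zero set of a nonzero analytic function, and has measure zero. It is nowhere dense by Step 1. Taking the union over $n$ finishes the proof. ∎

## 7. Proof of Theorem 4

**The determinants.** Complexify $\bigoplus_{q\le p}V_q$, omitting the zero summands. Extend $\xi_q$ and $\bar\xi_q$ complex linearly, and call the extensions $\xi_q$ and $\eta_q$. Put $\zeta=e^{i\vartheta/2}$ and
$$x_q=\zeta^{2q+1}\xi_q,\qquad y_q=\zeta^{-2q-1}\eta_q .$$
The quadratic form of $\mathcal N_\vartheta$ becomes
$$4\sum_{q,q'\le p}\frac{x_qx_{q'}+y_qy_{q'}}{q+q'+1}.$$
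This makes sense for every $\zeta\in\mathbb C\setminus\{0\}$, and $\delta_p$ is a Laurent polynomial in $\zeta^2$.

If $\dim V_q=2$, then $(\xi_q,\eta_q)$ are coordinates on $V_q\otimes\mathbb C$. If $\dim V_q=1$, then $\xi_q$ is a coordinate and $y_q$ is a constant times $\zeta^{-4q-2}x_q$. Use as coordinates all the $x_q$, together with the $y_q$ for which $\dim V_q=2$. The determinant of this change of coordinates is a nonzero constant times $\zeta^{n_p}$.

As $\zeta\to\infty$, the matrix of the form in these coordinates tends to $4$ times a direct sum of two principal submatrices of the Hilbert matrix $\big(\frac1{q+q'+1}\big)$. The second may be empty. These are Gram matrices of distinct monomials in $L^2(0,1)$, so they are invertible.

Hence $\zeta^{-2n_p}\delta_p$ has a finite nonzero limit as $\zeta\to\infty$. Since $\delta_p$ is real for real $\vartheta$, it is a trigonometric polynomial of degree exactly $n_p$.

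**The eigenvalues.** Let $a=te^{i\vartheta}$. For $u\in V_p$, formula (6) gives $\|T_aCu\|=O(t^{p+1})$. Also
$$M=C^*T_aC-C^*T_a(I+KT_a)^{-1}KT_aC .$$
Real eigenfunctions satisfy $c_{-,j}=\overline{c_{+,j}}$, and $\sigma=4$. So for $u\in V_p$ and $v\in V_q$,
$$\langle M(a,\lambda)u,v\rangle=t^{p+q+1}\big(\mathcal N_\vartheta(u,v)+O(t)\big),$$
uniformly in $\vartheta$ and $\lambda\in\mathcal I$. Equivalently, $M=\Sigma(\mathcal N_\vartheta+O(t))\Sigma$, where $\Sigma$ acts on $V_p$ as $t^{p+1/2}$.

Let $\vartheta$ range over a compact set on which no $\delta_p$ vanishes. Then the $S_p$ and their inverses are bounded. Block Gaussian elimination gives
$$\Sigma^{-1}M\Sigma^{-1}=\mathsf L\,\operatorname{diag}\big(S_p+O(t)\big)\,\mathsf L^*,$$
where $\mathsf L$ is bounded and block lower triangular, with identity diagonal blocks.

The $(p,q)$ block of $\Sigma\mathsf L\Sigma^{-1}$ is $O(t^{p-q})$ for $p>q$. So $\mathsf B=\Sigma\mathsf L\Sigma^{-1}=I+O(t)$, and
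$$M=\mathsf B\,\operatorname{diag}\big(t^{2p+1}(S_p+O(t))\big)\,\mathsf B^* .$$
By the min–max principle, congruence by $\mathsf B$ multiplies each ordered eigenvalue by $1+O(t)$. Thus $\mu_j(a,\lambda)$ is $1+O(t)$ times the $j$-th smallest of the numbers $t^{2p+1}s$, uniformly in $\lambda\in\mathcal I$. Theorem 1 completes the proof. ∎

## 8. Several colliding poles

Let $a_1,\dots,a_N\in D_1$ be distinct. Place poles at $\varepsilon a_j$ with circulations $\varrho_j\notin\mathbb Z$, and assume $\sum\varrho_j=\varrho\notin\mathbb Z$. As $\varepsilon\to0^+$, the $n$-th eigenvalue converges to $\lambda_n(0)$ for each $n$ ([10, Theorem 1.2]; see also [9, §1]). Let $\Lambda$ be simple, with normalised eigenfunction $u$, and let $\lambda_\varepsilon\to\Lambda$ be the corresponding eigenvalue.

Define $\alpha_j\in(0,1)$ by $\alpha_j\equiv-\varrho_j\pmod1$. Twisted functions now gain the factor $e^{2\pi i\alpha_j}$ around the $j$-th pole. Write
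$$\sum\alpha_j=\alpha+N_+,\qquad\sum(1-\alpha_j)=\beta+N_-,$$
so that $N_++N_-=N-1$. Put
$$\omega_+=\prod(z-a_j)^{-\alpha_j},\qquad\omega_-=\prod(z-a_j)^{\alpha_j-1},\qquad
\mathcal A_\pm=\{Q\omega_\pm:Q\in\mathbb C[z],\ \deg Q<N_\pm\}.$$
The elements of $\mathcal A_\pm$ are square integrable on $\mathbb C$. Let $\operatorname{res}$ denote the coefficient of $1/z$ in an expansion at infinity.

Write the leading term of $u$ at $0$ as $U_++\overline{U_-}$, with $U_\pm=b_\pm z^\nu$. Here $b_+=0$ unless $\nu\in\alpha+\mathbb Z$, and $b_-=0$ unless $\nu\in\beta+\mathbb Z$. There are unique $h_\pm\in\mathbb C[z]\,\omega_\pm$ such that
$$h_\pm-U_\mp'=o(1/|z|)\ \text{ at infinity},\qquad
\lim_{r\to\infty}\int_{D_r}h\,\overline{h_\pm}=\pi\operatorname{res}(U_\pm h)\quad\text{for all }h\in\mathcal A_\pm. \tag{12}$$
Indeed, $\omega_\pm$ times the polynomial part of $U'_\mp/\omega_\pm$ satisfies the first condition. That condition determines $h_\pm$ modulo $\mathcal A_\pm$. The limits exist because distinct powers of $z$ are orthogonal on circles. The second condition is then a system of $N_\pm$ linear equations with a positive definite Gram matrix.

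**Theorem 5.** As $\varepsilon\to0^+$,
$$\lambda_\varepsilon-\Lambda=4\pi\operatorname{Re}\operatorname{res}(U_+h_++U_-h_-)\,\varepsilon^{2\nu}+o(\varepsilon^{2\nu}).$$
If $\varrho\notin\frac12\mathbb Z$, we may assume $b_-=0$ by conjugation. The coefficient then equals
$$4\pi^2|b_+|^2\max\big\{|\operatorname{res}(z^\nu h)|^2:\ h\in\mathcal A_+,\ \|h\|_{L^2(\mathbb C)}\le1\big\}\ \ge0 .$$
In this case, for every configuration, it is zero if $\sum\alpha_j<1$ and positive if $\sum\alpha_j>\nu$.

*Proof.* **Step 1. A substitute for Lemma 8.** Let $X_2,X_2'$ be the spaces $X,X'$ with $R$ replaced by $2$. Let $\mu$ be real and small. Let $U$ be a finite-energy twisted solution of $(\Delta+\mu)U=0$ in $D_3\setminus\{a_1,\dots,a_N\}$, with coefficients $(c,d)$ outside the poles.

Denote Fourier coefficients on the unit circle by $U_\iota$. By (3) and Green's formula, every twisted $V\in H^1(D_1)$ satisfies
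$$\int_{D_1}(\nabla U\cdot\nabla\bar V-\mu U\bar V)-2\pi\sum_\iota\frac{\Psi_\iota'(1)}{\Psi_\iota(1)}U_\iota\bar V_\iota=\sum_\iota\frac{c_\iota\bar V_\iota}{\Psi_\iota(1)} . \tag{13}$$
By (1) and (2), uniformly in $\iota$,
$$-\Psi_\iota'(1)/\Psi_\iota(1)=\nu_\iota+O(\mu),\qquad 1/\Psi_\iota(1)=4\pi\nu_\iota\gamma_\iota(1+O(\mu)).$$
The form on the left of (13) is bounded, by the trace theorem. For small $\mu$ it is coercive, by the Poincaré inequality with boundary term applied to $|U|$.

By Lax–Milgram, (13) determines $U$ as a bounded linear function of $c\in X_2$, norm continuous in $\mu$. Since $d_\iota=(U_\iota-c_\iota\Phi_\iota(1))/\Psi_\iota(1)$, we obtain
$$d=-\hat T(\mu)c,$$
with $\hat T(\mu):X_2\to X_2'$ bounded and norm continuous at $\mu=0$. For $\mu=0$ and finitely supported $c$, the solution of (13) continues harmonically to $|z|\ge1$ as $\sum(c_\iota\phi_\iota+d_\iota\psi_\iota)$, because the Cauchy data agree.

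**Step 2. Reduction.** Let $(c,d)$ be the coefficients of an eigenfunction for $\lambda=\lambda_\varepsilon$, and let $\Sigma=\operatorname{diag}(\varepsilon^{\nu_\iota})$. Rescaling $z$ by $\varepsilon$ changes the coefficients to $(\Sigma c,\Sigma^{-1}d)$. Hence
$$d=-Tc,\qquad T=\Sigma\hat T\Sigma,\qquad\hat T=\hat T(\varepsilon^2\lambda).$$
In particular $c\ne0$. The norms of $\Sigma:X\to X_2$ and $\Sigma:X_2'\to X'$ tend to zero.

Relation (10) holds as before. If $\lambda\ne\Lambda$, the argument following it gives, with $K=K(\lambda)$,
$$\lambda_\varepsilon-\Lambda=\langle T(I+KT)^{-1}Cu,Cu\rangle=\big\langle\hat T(I+\Sigma K\Sigma\hat T)^{-1}\Sigma Cu,\ \Sigma Cu\big\rangle. \tag{14}$$
If $\lambda=\Lambda$, then (10) gives $C^*d=0$ and $c=xCu+K'd$, where $x\in\mathbb C$ and $K'=L_\Lambda(H_0-\Lambda)^{-1}(I-\Pi)F_\Lambda$. Thus $(I+K'T)c=xCu$, so $x\ne0$. Hence (14) holds with $K=K'$.

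In $X_2$ we have $\varepsilon^{-\nu}\Sigma Cu\to c^0$, where $c^0$ is the part of $Cu$ with $\nu_\iota=\nu$. Put $d^0=-\hat T(0)c^0$. Taking real parts in (14) gives
$$\varepsilon^{-2\nu}(\lambda_\varepsilon-\Lambda)\to-\operatorname{Re}\langle d^0,c^0\rangle .$$

**Step 3. Evaluation.** Let $U$ be the twisted harmonic function from Step 1 with coefficients $(c^0,d^0)$. For $|z|>1$ it equals $U_++\overline{U_-}+\psi[d^0]$, with the modes taken at $\lambda=0$.

The functions $\partial\bar U$ and $\partial U$ are holomorphic away from the poles, locally square integrable, and of polynomial growth. So the single-valued functions $\partial\bar U/\omega_+$ and $\partial U/\omega_-$ have removable singularities and are polynomials. The expansion at infinity shows that $\partial\bar U$ and $\partial U$ satisfy the first condition in (12).

For $h\in\mathcal A_+$, the product $Uh$ is single valued and is $O(|z-a_j|^{-\alpha_j})$ near $a_j$. By Stokes' theorem,
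$$\int_{D_r}h\,\bar\partial U=\frac1{2i}\oint_{|z|=r}Uh\,dz\longrightarrow\pi\operatorname{res}(U_+h).$$
Here $\overline{U_-}$ contributes nothing, because $\overline{U_-}\,hz$ has only negative angular frequencies. The contribution of $\psi[d^0]$ tends to zero. The same argument applies to $\bar U$ and $\mathcal A_-$. Therefore $h_+=\partial\bar U$ and $h_-=\partial U$.

By (2),
$$4\pi\operatorname{res}(U_+h_+)=-\sum_pc^0_{+,p}\overline{d^0_{+,p}},\qquad
4\pi\operatorname{res}(U_-h_-)=-\sum_p\overline{c^0_{-,p}}\,d^0_{-,p}.$$
With Step 2, this proves the first formula.

If $b_-=0$, then $h_+\in\mathcal A_+$. By (12), it is the Riesz representative of $h\mapsto\pi b_+\operatorname{res}(z^\nu h)$. The coefficient is therefore $4\|h_+\|_{L^2}^2$, which is the stated maximum.

If $\sum\alpha_j<1$, then $\mathcal A_+=0$. If $\nu=\alpha+p<\sum\alpha_j$, then $h=z^{N_+-1-p}\omega_+$ belongs to $\mathcal A_+$, and $\operatorname{res}(z^\nu h)\ne0$. ∎
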